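\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\mo}{\mathrm{mod}\,}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized standard Auslander-Reiten components]
{A short proof of a corrected criterion for generalized standard
Auslander-Reiten components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malicki and Skowro\'nski stated a criterion, in terms of seven vanishing
conditions, for an infinite Auslander-Reiten component of an artin algebra to be
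generalized standard. We prove that their conditions are necessary, and we show
by a string algebra with five simple modules that they are not sufficient. The
criterion becomes true once the kernels and cokernels of finitely many irreducible
maps are taken into account, and most of the original conditions are then
redundant. The proof is short and works directly with almost split sequences.
\end{abstract}

\maketitle

\section{Introduction and the main results}

In this article $A$ is an artin algebra over a commutative artin ring $K$, and
$\mo A$ is the category of finitely generated right $A$-modules. We write
$\rad_A$ for the radical of $\mo A$ and $\rad_A^\infty$ for the intersection of
its powers. The Auslander-Reiten quiver of $A$ is denoted by $\Gamma_A$, its
translation by $\tau$, and the length of a $K$-module $V$ by $|V|$.

A component $\sC$ of $\Gamma_A$ is \emph{generalized standard} if
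$\rad_A^\infty(X,Y)=0$ for all $X,Y$ in $\sC$. Skowro\'nski introduced this
notion and proved that such a component is \emph{almost periodic}: only finitely
many of its $\tau$-orbits are nonperiodic \cite[Theorem 2.3]{S2}. He described
the generalized standard components without oriented cycles in \cite{S1}. For a
stable tube, the property amounts to the mouth modules being pairwise orthogonal
bricks (see \cite{S2} and \cite[Proposition 2.5]{MS}).

To treat the general case, Malicki and Skowro\'nski \cite{MS} attach several
modules to an almost periodic component $\sC$. Let $P$ and $Q$ be the direct sums
of the projective and of the injective modules in $\sC$. Let $P^{\coh}$ be the sum
of those projective modules at which an infinite sectional path starts, and
$Q^{\coh}$ the sum of those injective modules at which one ends. The modules
$M^{(l)}$ and $M^{(r)}$ are given by sections of the left stable and of the right
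stable acyclic part of $\sC$. The module $M^{(t)}$ is given by the mouths of the
stable tubes from which the coherent cyclic part of $\sC$ is built. Section
\ref{sec2} contains the details. The first main result of \cite{MS}, its Theorem
1.1, asserts that an infinite component is generalized standard if and only if it
is almost periodic and
\begin{equation}\label{MS}
\begin{gathered}
\Hom_A(P\oplus M^{(t)}\oplus M^{(r)},M^{(l)})=0,\quad
\Hom_A(M^{(r)},Q\oplus M^{(t)}\oplus M^{(l)})=0,\\
\Hom_A(M^{(l)},\tau M^{(l)})=0,\quad \Hom_A(\tau^{-1}M^{(r)},M^{(r)})=0,\\
\rad_A(M^{(t)},M^{(t)})=0,\\
\Hom_A(P,\soc(Q^{\coh})\oplus M^{(t)})=0,\quad
\Hom_A(\tp(P^{\coh})\oplus M^{(t)},Q)=0.
\end{gathered}
\end{equation}

This assertion cannot be proved as it stands, because its ``if'' part is false.
We prove the ``only if'' part in full, and the ``if'' part after a correction.
The correction involves two further modules. Apart from its acyclic ends and
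finitely many vertices, $\sC$ consists of finitely many cylinders, each
resembling a tube far from its mouth. In every cylinder we choose a cycle of
irreducible maps which goes up along a ray and comes back along a coray. Let
$W^{(l)}$ be the direct sum of the kernels of the ascending maps, and $W^{(r)}$
the direct sum of the cokernels of the descending maps.

\begin{thm}\label{thm1}
For an infinite component $\sC$ of $\Gamma_A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sC$ is generalized standard.
\item[(ii)] $\sC$ is almost periodic, the conditions \eqref{MS} hold, and
\[
\Hom_A(W^{(r)},M^{(t)}\oplus M^{(l)}\oplus W^{(l)})=0,\quad
\Hom_A(M^{(r)}\oplus M^{(t)},W^{(l)})=0.
\]
\item[(iii)] $\sC$ is almost periodic and
\begin{gather*}
\Hom_A(M^{(r)}\oplus W^{(r)},M^{(t)}\oplus M^{(l)}\oplus W^{(l)})=0,\\
\Hom_A(M^{(t)},M^{(l)}\oplus W^{(l)})=0,\quad \rad_A(M^{(t)},M^{(t)})=0.
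\end{gather*}
\end{enumerate}
\end{thm}

Thus the criterion of \cite{MS} is correct whenever $W^{(l)}=W^{(r)}=0$, for
instance for stable tubes and for components with finitely many vertices on
oriented cycles. Our second result shows that in general the new conditions cannot
be omitted.

\begin{thm}\label{thm2}
Over every field there is a string algebra $A$ with five simple modules such that
$\Gamma_A$ has an infinite almost periodic component which satisfies \eqref{MS}
and is not generalized standard.
\end{thm}

Like the statement in \cite{MS}, Theorem \ref{thm1} refers to the generalized
multicoils of \cite{MS1} for the definition of $M^{(t)}$. Our argument also gives
a criterion which is independent of that theory. Let $M^{(c)}$ be the direct sum
of the highest modules on the chosen cycles, one for each cylinder.

\begin{cor}\label{cor3}
An almost periodic component $\sC$ of $\Gamma_A$ is generalized standard if and
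only if
\begin{gather*}
\Hom_A(M^{(r)}\oplus W^{(r)},M^{(c)}\oplus M^{(l)}\oplus W^{(l)})=0,\\
\Hom_A(M^{(c)},M^{(l)}\oplus W^{(l)})=0,\quad \rad_A^\infty(M^{(c)},M^{(c)})=0.
\end{gather*}
\end{cor}

The argument in \cite{MS} passes through tilted algebras, generalized multicoil
enlargements of algebras, and degrees of irreducible maps. We need none of these.
The necessity of the conditions on $M^{(t)}$ comes from the boundedness of
$|\Hom_A(-,Y)|$ on a cylinder. Sufficiency comes from following a single coray and
a single ray in each cylinder. We retain from \cite[Section 4]{MS} the device,
due to Skowro\'nski, of moving a map in $\rad_A^\infty$ along an infinite path.
The shape of $\sC$ is deduced from results of Liu \cite{L2} and of Happel, Preiser
and Ringel \cite{HPR}. The ladders in Proposition \ref{ladder} are of a kind
familiar from \cite{IT1,L1,I}. The algebra in Theorem \ref{thm2} was obtained by
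gluing a sink and a source to a node, in the sense of \cite{MV}. The other main
theorems of \cite{MS} are neither used nor discussed here.

Section \ref{sec2} collects the definitions and the preparatory facts. Theorem
\ref{thm1} and Corollary \ref{cor3} are proved in Section \ref{sec3}, and Theorem
\ref{thm2} in Section \ref{sec4}. Our general references are \cite{ARS,ASS}.

\section{Preliminary results}\label{sec2}

In this section we recall four known facts, determine the shape of an almost
periodic component, and define the modules occurring in the theorems. Every
statement has a dual, which we use freely.

Let $X$ be an indecomposable module, $u\colon X\to X'$ a minimal left almost
split map, and $Y$ a module in $\mo A$. For large $n$ we have
$\rad_A^n(X,Y)=\rad_A^\infty(X,Y)$, since $\Hom_A(X,Y)$ has finite length.
\begin{enumerate}
\item[(F1)] We have $\rad_A^{n+1}(X,Y)=\rad_A^n(X',Y)u$ for all $n\geq0$. Hence
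$\rad_A^\infty(X,Y)=\rad_A^\infty(X',Y)u$.
\item[(F2)] If $X$ is not injective, the almost split sequence starting at $X$
induces exact sequences
\[
0\to\rad_A^{n-1}(\tau^{-1}X,Y)\to\rad_A^n(X',Y)\to\rad_A^{n+1}(X,Y)\to0
\]
for $n\geq1$. This is the radical layers theorem of Igusa and Todorov \cite{IT1}
(see also \cite{I}).
\item[(F3)] If $Y$ is indecomposable and $\Hom_A(X,Y)\neq\rad_A^\infty(X,Y)$,
there is a path, possibly trivial, from $X$ to $Y$ in $\Gamma_A$
\cite[Section V.7]{ARS}.
\item[(F4)] A composite of irreducible maps along a sectional path is nonzero
\cite{BS}, \cite[(13.3)]{IT2}.
\end{enumerate}
For noninjective $X$ we regard the mesh starting at $X$ as the element
\[
\mu(X)=[X]-[X']+[\tau^{-1}X]
\]
of the free abelian group on the vertices of $\Gamma_A$. If $F$ is an additive
functor with values of finite length, then $X\mapsto|F(X)|$ extends to a
homomorphism $|F|$ on this group. By the definition of an almost split sequence,
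and by (F2) for large $n$,
\begin{equation}\label{defect}
\begin{aligned}
|\Hom_A(-,Y)|(\mu(X))&=|\Hom_A(X,Y)|-|\rad_A(X,Y)|\geq0,\\
|\rad_A^\infty(-,Y)|(\mu(X))&=0.
\end{aligned}
\end{equation}

From now on $\sC$ is an almost periodic component. A module $X$ in $\sC$ is
\emph{left stable} if $\tau^nX\neq0$ for all $n\geq0$. The \emph{left stable
components} are the connected components of the full subquiver of left stable
modules. If one of them contains a periodic module, all its modules are periodic.
Otherwise it has finitely many $\tau$-orbits, and by Liu
\cite[Sections 2 and 3]{L2} (see also \cite[Section 2]{LX}) one of two cases
occurs.
\begin{enumerate}
\item[(L1)] It has no oriented cycle and contains a section.
\item[(L2)] It contains a sectional path $\tau^qY_1\to Y_s\to\cdots\to Y_1$, where
$q>s\geq1$ and $Y_1,\dots,Y_s$ represent its $\tau$-orbits, each once.
\end{enumerate}
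Suppose that a left stable module $X$ has a neighbour which is not left stable.
Translating the arrow between them, we find $m\geq0$ such that $\tau^mX$ is a
neighbour of a projective module. There are only finitely many such neighbours.
Therefore:
\begin{enumerate}
\item[$(*)$] Only finitely many periodic modules have a nonstable neighbour. If
$X$ is left stable and nonperiodic, all neighbours of $\tau^nX$ are left stable
for large $n$.
\end{enumerate}

In each component of type (L1) choose a section so far to the left that its
predecessors in $\sC$ stay in that component; this is possible by $(*)$. Let
$\Delta^{(l)}$ be the union of these sections and $M^{(l)}$ the direct sum of its
modules. The modules $\tau^nX$, with $X\in\Delta^{(l)}$ and $n\geq0$, form a
translation quiver $\sD^{(l)}\cong\mathbb N\Delta^{(l)}$. It is closed under
predecessors in $\sC$, and it contains no projective module and no module lying on
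an oriented cycle of $\sC$. Define $\Delta^{(r)}$, $M^{(r)}$ and $\sD^{(r)}$
dually. As in \cite{MS}, the choices are made so that there is no path from
$\Delta^{(r)}$ to $\Delta^{(l)}$, that is, $\sD^{(l)}$ and $\sD^{(r)}$ are
disjoint.

Let $p,q\geq1$, and call $pj-qi$ the \emph{height} of $(i,j)\in\mathbb Z^2$. A
\emph{cylinder} of type $(p,q)$ is a family of modules $X_{ij}$ in $\sC$, indexed
by the pairs of nonnegative height, with two properties. First,
$X_{ij}\cong X_{i'j'}$ if and only if $(i'-i,j'-j)\in\mathbb Z(p,q)$. Second,
there is an almost split sequence
\begin{equation}\label{mesh}
0\to X_{ij}\to X_{i+1,j}\oplus X_{i,j+1}\to X_{i+1,j+1}\to0
\end{equation}
whenever the four modules are defined. Fixing $i$ gives a \emph{ray}, along which
the height increases. Fixing $j$ gives a \emph{coray}, along which it decreases.
A cylinder has $p$ rays, $q$ corays, and finitely many modules below any given
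height. Each of its modules lies on an oriented cycle. With $Z_n=X_{0,nq}$, we
have for $n\geq1$ the telescoping sum
\begin{multline}\label{rect}
\sum_{i=0}^{p-1}\ \sum_{j=nq}^{(n+1)q-1}
\bigl([X_{ij}]-[X_{i+1,j}]-[X_{i,j+1}]+[X_{i+1,j+1}]\bigr)\\
=2[Z_n]-[Z_{n-1}]-[Z_{n+1}].
\end{multline}

\begin{prop}\label{shape}
There are finitely many cylinders which, together with $\sD^{(l)}$ and
$\sD^{(r)}$, contain all but finitely many modules of $\sC$.
\end{prop}

\begin{proof}
A periodic component of the stable part of $\sC$ either equals $\sC$ or contains a
module with a nonstable neighbour. By $(*)$ there are finitely many such
components. An infinite one is a stable tube \cite{HPR}, and by $(*)$ all but
finitely many of its modules form a cylinder with $p=q$.

There are finitely many nonperiodic orbits. By duality it remains to cover the
modules $\tau^mX$, for large $m$, where $X$ is left stable and nonperiodic. In
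case (L1) they lie in $\sD^{(l)}$. In case (L2) put $p=q-s$ and
\[
X_{ij}=\tau^{kq-j}Y_n,\qquad\text{where } j-i=n+ks,\quad 1\leq n\leq s.
\]
The exponent equals $(pj-qi-qn)/s$. So $X_{ij}$ is defined for large height, and
these modules include $\tau^mY_n$ for all large $m$. Two of them are isomorphic
exactly when their indices differ by a multiple of $(p,q)$. Moreover
$\tau X_{i+1,j+1}=X_{ij}$, and the path in (L2) yields arrows
$X_{ij}\to X_{i+1,j}$. Hence the almost split sequence starting at $X_{ij}$ has
middle term $X_{i+1,j}\oplus X_{i,j+1}\oplus N_{ij}$ for some module $N_{ij}$.

Take the height so large that $(*)$ applies, and suppose $N_{ij}\neq0$. Then
$N_{i-m,j-m}\cong\tau^mN_{ij}\neq0$ for all $m\geq0$. The indices in \eqref{rect}
meet every $\tau$-orbit of the component, because $q>s$. Taking lengths, we get
$2|Z_n|-|Z_{n-1}|-|Z_{n+1}|\geq1$ for all large $n$, which no sequence of positive
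integers satisfies. Thus $N_{ij}=0$, and after a shift of $j$ the modules $X_{ij}$
form a cylinder.
\end{proof}

We fix such cylinders. In each of them we choose arbitrary irreducible maps along
the cycle
\[
X_{00}\to X_{01}\to\cdots\to X_{0q}=X_{-p,0}\to X_{-p+1,0}\to\cdots\to X_{00}.
\]
Summing over all cylinders, $W^{(l)}$ is the direct sum of the kernels of the
first $q$ maps, $W^{(r)}$ is the direct sum of the cokernels of the last $p$ maps,
and $M^{(c)}$ is the direct sum of the modules $X_{0q}$.

\begin{prop}\label{ladder}
Let $v\colon X_{ij}\to X_{i+1,j}$ be an irreducible map in a cylinder, with
cokernel $N$.
\begin{enumerate}
\item[(i)] For every $n\geq0$ there is an irreducible map
$X_{i,j+n}\to X_{i+1,j+n}$ with cokernel isomorphic to $N$.
\item[(ii)] The projection $X_{i+1,j}\to N$ belongs to $\rad_A^\infty$.
\item[(iii)] If $Y$ is indecomposable and is none of the modules $X_{i,j+n}$,
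$n\geq0$, then
\[
\Hom_A(X_{ij},Y)=\Hom_A(X_{i+1,j},Y)v+\rad_A^\infty(X_{ij},Y).
\]
\end{enumerate}
\end{prop}

\begin{proof}
An irreducible map with indecomposable domain is a component of a minimal left
almost split map. Starting from $v_0=v$, the sequences \eqref{mesh} therefore give
successive pushout squares of irreducible maps
\[
\xymatrix@R=18pt{
X_{i,j+n}\ar[r]^-{u_n}\ar[d]_{v_n}&X_{i,j+n+1}\ar[d]^{v_{n+1}}\\
X_{i+1,j+n}\ar[r]^-{u'_n}&X_{i+1,j+n+1}.}
\]
Each $u'_n$ induces an isomorphism between the cokernels of $v_n$ and $v_{n+1}$.
This proves (i). It also shows that the projection factors through
$u'_n\cdots u'_0$ for every $n$, which is (ii).

In (iii), every map $X_{i,j+n}\to Y$ has the form $av_n+bu_n$. Since the squares
commute, induction shows that every map $X_{ij}\to Y$ has the form
$av+bu_n\cdots u_0$, for any given $n$. For large $n$ the second term lies in
$\rad_A^\infty$.
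\end{proof}

Shifting indices by a multiple of $(p,q)$, we obtain from (i):
\begin{enumerate}
\item[$(**)$] If $X_{i+1,j}$ has height at least $pq$, there is an irreducible map
$X_{ij}\to X_{i+1,j}$ whose cokernel is a direct summand of $W^{(r)}$.
\end{enumerate}

It remains to recall the definition of $M^{(t)}$. The coherent cyclic part of
$\sC$ consists of the modules which lie on an oriented cycle, and at which one
infinite sectional path starts and one ends. In \cite{MS} its components are
presented, by means of \cite[Theorem A]{MS1}, as cyclic parts of generalized
multicoils. These are translation quivers built from finitely many stable tubes by
the admissible operations (ad~1)--(ad~5) and their duals. We take this
presentation as part of the statement of the criterion. The vertices of the
initial tubes are modules on oriented cycles of $\sC$. We call them
\emph{tubular}, and $M^{(t)}$ is the direct sum of those on the mouths. A mesh of
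an initial tube need not be a mesh of $\sC$. Only two features of the construction
will be used.
\begin{enumerate}
\item[(T1)] Every cylinder contains infinitely many tubular modules.
\item[(T2)] The mesh of an initial tube starting at $T$ equals $\mu(T)$ plus a
finite sum of meshes $\mu(Z)$, with the modules $Z$ not tubular.
\end{enumerate}
Both are read off from the definition of the operations in
\cite[Section 2]{MS1}. Far from its mouth a tube is a cylinder. Up to finitely
many vertices, an operation only inserts finitely many rays or corays into such a
cylinder. As every cylinder of $\sC$ lies in the coherent cyclic part, (T1)
follows. For (T2), consider an insertion of rays along the sectional path
$x_0\to x_1\to\cdots$ starting at the pivot. It cuts the old mesh starting at
$x_i$ into a row of meshes, which start at $x_i$ and at the new vertices $z_{ij}$
and $x'_i$. The new vertices cancel in the sum, so that
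\[
\mu_{\mathrm{old}}(x_i)=\mu(x_i)+\sum_j\mu(z_{ij})+\mu(x'_i).
\]
The other meshes lying between tubular vertices are unchanged. An insertion of
corays cuts meshes in the same way, and (T2) follows by induction on the number of
insertions.

Let $E_1,E_2,\dots$ be the periodic sequence of mouth modules of an initial tube,
starting anywhere and ordered by the inverse translation of the tube. Let $T_k$ be
the vertex of quasi-length $k$ on the ray of the tube starting at $E_1$. Adding
the meshes of the tube in the triangle with corners $E_1$, $T_k$, $E_k$, and
applying (T2), we get
\begin{equation}\label{wing}
[E_1]+\cdots+[E_k]-[T_k]=\mu(E_1)+\cdots+\mu(E_{k-1})+\sum\mu(Z),
\end{equation}
where no $Z$ in the last sum is a direct summand of $M^{(t)}$.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Clearly (ii) implies (iii). We begin with the implication from (i) to (ii). Let
$\sC$ be generalized standard. It is almost periodic by \cite[Theorem 2.3]{S2}. We
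check the vanishing conditions in four steps.

\smallskip
(1) By (F3), a nonzero map between modules of $\sC$ gives a path in $\sC$. The
quiver $\sD^{(l)}$ is closed under predecessors and contains no direct summand of
$P\oplus M^{(t)}\oplus M^{(r)}$. It has no path from $\Delta^{(l)}$ to
$\tau\Delta^{(l)}$. This and its dual give the first two lines of \eqref{MS}.

\smallskip
(2) Let $Y$ be in $\sC$. Composing with the projections in Proposition
\ref{ladder}(ii), we obtain $\Hom_A(W^{(r)},Y)=0$. Dually $\Hom_A(Y,W^{(l)})=0$.
Since $W^{(l)}$ embeds in a direct sum of modules from $\sC$, also
$\Hom_A(W^{(r)},W^{(l)})=0$. This gives the two additional conditions in (ii).

\smallskip
(3) Let $P'$ be an indecomposable direct summand of $P^{\coh}$, let $S$ be its
top, and let $I$ be the injective envelope of $S$. By (F4), for every $n$ there is
a nonzero map $f\colon P'\to X$ in $\rad_A^n$. Its image has top $S$, and the
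resulting map $f(P')\to S\to I$ extends to $X$. Thus $\rad_A^n(P',I)\neq0$ for all
$n$, and so $I$ is not in $\sC$. Hence $\Hom_A(\tp(P^{\coh}),Q)=0$, and dually
$\Hom_A(P,\soc(Q^{\coh}))=0$.

\smallskip
(4) Let $Y$ be in $\sC$. By Proposition \ref{ladder}(iii),
\[
|\Hom_A(X_{ij},Y)|\leq|\Hom_A(X_{i+1,j},Y)|
\]
whenever $X_{ij}$ has large height. Descending along corays, we see that
$|\Hom_A(-,Y)|$ is bounded on every cylinder. The modules $T_k$ lie on oriented
cycles, so all but finitely many of them lie in cylinders, by Proposition
\ref{shape}. Hence $|\Hom_A(T_k,Y)|$ is bounded in $k$, and dually so is
$|\Hom_A(Y,T_k)|$.

If $Y$ is a direct summand of $M^{(t)}$, then \eqref{defect} and \eqref{wing} give
\[
|\Hom_A(T_k,Y)|=\sum_{a=1}^{k-1}|\rad_A(E_a,Y)|+|\Hom_A(E_k,Y)|.
\]
The sequence $(E_a)$ is periodic, so boundedness forces $\rad_A(E_a,Y)=0$ for all
$a$. The exact functors $\Hom_A(-,Q)$ and $\Hom_A(P,-)$ give the value zero on
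every mesh. So \eqref{wing} also yields
\[
|\Hom_A(T_k,Q)|=\sum_{a=1}^k|\Hom_A(E_a,Q)|,\qquad
|\Hom_A(P,T_k)|=\sum_{a=1}^k|\Hom_A(P,E_a)|,
\]
and all terms vanish for the same reason. Thus $\rad_A(M^{(t)},M^{(t)})$,
$\Hom_A(M^{(t)},Q)$ and $\Hom_A(P,M^{(t)})$ are zero, and (ii) holds.

\medskip
Now assume (iii). By (T1), we may choose in each cylinder a coray containing
infinitely many tubular modules. Let $\sG$ consist of the modules of $\sD^{(r)}$
and the modules of height at least $pq$ on the chosen corays. Define $\sH$ dually,
from $\sD^{(l)}$ and one ray in each cylinder. We prove (i) in three steps.

\smallskip
(a) \emph{Let $Y$ be a module with $\Hom_A(M^{(r)}\oplus W^{(r)},Y)=0$, and let
$F$ be $\Hom_A(-,Y)$ or $\rad_A^\infty(-,Y)$. If $F(M^{(t)})=0$, then $F$ vanishes
on $\sG$.}

A module in $\sD^{(r)}$ outside $\Delta^{(r)}$ is a quotient of the middle term of
its almost split sequence, whose summands precede it in $\sD^{(r)}$. By induction,
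all modules of $\sD^{(r)}$ are generated by $M^{(r)}$, and so $F$ vanishes on
them. By \eqref{defect} and \eqref{wing} we have
$|F(T_k)|\leq|F(E_1)|+\cdots+|F(E_k)|=0$, so $F$ vanishes on all tubular modules.

Let $G\in\sG$ lie on a chosen coray, and take a tubular module $T$ above it on
that coray. By $(**)$, there is a path of irreducible maps from $T$ to $G$ whose
cokernels are direct summands of $W^{(r)}$. The functor $\Hom_A(-,Y)$ turns each
of these maps into a monomorphism. Hence $F(G)$ embeds in $F(T)=0$.

\smallskip
(b) \emph{If $\rad_A^\infty(-,Y)$ vanishes on $\sG$, then it vanishes on $\sC$.}

Suppose $\rad_A^\infty(X_0,Y)\neq0$ with $X_0$ in $\sC$. Repeated use of (F1)
gives irreducible maps $h_n\colon X_{n-1}\to X_n$ between indecomposable modules,
and maps $f_n\in\rad_A^\infty(X_n,Y)$, such that $f_nh_n\cdots h_1\neq0$ for all
$n\geq1$. In particular no $X_n$ belongs to $\sG$.

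The radical of each ring $\End_A(X_n)$ is nilpotent, so no module occurs
infinitely often on this path. The quiver $\sD^{(l)}$ is closed under
predecessors, and each of its vertices has finitely many successors inside it.
Hence the path eventually avoids $\sD^{(l)}$. It also avoids
$\sD^{(r)}\subseteq\sG$. By Proposition \ref{shape} and \eqref{mesh}, it
eventually stays in one cylinder, and its height tends to infinity. There each
arrow raises $i$ or $j$ by one, so $j$ tends to infinity in steps of at most one.
Thus the path meets every coray at arbitrarily large heights. In particular it
meets $\sG$, a contradiction.

\smallskip
(c) Let $G\in\sG$. By (iii), we may apply (a) to the functors
$\Hom_A(-,M^{(l)}\oplus W^{(l)})$ and $\rad_A^\infty(-,M^{(t)})$. We obtain
\[
\Hom_A(G,M^{(l)}\oplus W^{(l)})=0,\qquad \rad_A^\infty(G,M^{(t)})=0.
\]
These are the hypotheses of the dual of (a) for the functor $\rad_A^\infty(G,-)$.
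So this functor vanishes on $\sH$, and by the dual of (b) it vanishes on $\sC$.
Hence, for every $Y$ in $\sC$, the functor $\rad_A^\infty(-,Y)$ vanishes on $\sG$.
By (b) it vanishes on $\sC$. This proves (i) and completes the proof of Theorem
\ref{thm1}. \qed

\begin{proof}[Proof of Corollary \ref{cor3}]
The summands of $M^{(c)}$ lie on oriented cycles, so necessity follows as in (1)
and (2). For sufficiency, repeat (a)--(c) with $M^{(c)}$ in place of $M^{(t)}$,
and with the modules $Z_n=X_{0,nq}=X_{-np,0}$, $n\geq1$, in place of the tubular
modules. In each cylinder they lie on one ray and on one coray. For the functors
$F$ in (a) and its dual, \eqref{defect} and \eqref{rect} give
$|F(Z_{n+1})|\leq2|F(Z_n)|$. So $F$ vanishes on all of these modules once it
vanishes on $M^{(c)}$. Nothing else about tubular modules was used.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

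In this section we construct the counterexample. Let $K$ be a field, and let $A$
be given by the quiver
\[
\xymatrix@R=14pt@C=30pt{
&2\ar@<2pt>[r]^{\alpha}\ar@<-2pt>[r]_{\beta}&3\ar[rd]^{\gamma}\\
1\ar[ru]^{\xi}\ar[rrr]_{\eta}&&&4\ar@<2pt>[r]^{\delta}\ar@<-2pt>[r]_{\varepsilon}&5}
\]
and the relations
$\xi\beta=\alpha\gamma=\beta\gamma=\gamma\varepsilon=\eta\delta=\eta\varepsilon=0$.
Paths are composed from left to right. This is a string algebra. We write $S_a$,
$P_a$, $I_a$ for the simple, projective and injective modules at a vertex $a$, and
$M(w)$ for the module of a string $w$. For $n\geq1$ put
$w_n=(\alpha\beta^{-1})^{n-1}\alpha$ and
\[
R_n=M(w_n),\quad X_n=M(\eta^{-1}\xi w_n),\quad
Y_n=M(\gamma\eta^{-1}\xi w_n),\quad Z_n=M(\xi w_n).
\]
For $n\geq0$ put
\[
V_n=M((\delta\varepsilon^{-1})^n),\qquad U_n=M(\gamma(\delta\varepsilon^{-1})^n).
\]
Thus $V_0=S_4$ and $U_0=M(\gamma)$. Set also $X_0=V_0$, $Y_0=U_0$ and
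$Z_0=R_0=0$. Adding hooks and deleting cohooks, according to the rule of Butler
and Ringel \cite[Section 3]{BR}, gives for all $n\geq0$ the almost split sequences
\begin{gather*}
0\to R_{n+1}\to R_{n+2}\oplus X_{n+1}\to X_{n+2}\to0,\\
0\to X_n\to X_{n+1}\oplus Y_n\to Y_{n+1}\to0,\\
0\to Y_n\to Y_{n+1}\oplus Z_n\to Z_{n+1}\to0,\\
0\to Z_{n+1}\to Z_{n+2}\oplus R_n\to R_{n+1}\to0,\\
0\to V_{n+1}\to V_n\oplus U_{n+1}\to U_n\to0,\\
0\to U_{n+2}\to U_{n+1}\oplus V_{n+1}\to V_n\to0.
\end{gather*}
Among the nonzero modules listed, only $X_1=P_1$ is not a right end term, and only
$U_1=I_5$ is not a left end term. Moreover $\rad\,P_1=R_1\oplus V_0$ and
$I_5/\soc\,I_5=U_0\oplus V_0$. So these modules form a component $\sC$ of
$\Gamma_A$. It has four $\tau$-orbits, those of $P_1$, $V_0$, $U_0$ and $I_5$. In
particular it is infinite and almost periodic.

The module $S_3$ is not in $\sC$. It is the top of $U_0=M(\gamma)$ and the socle
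of $R_1=M(\alpha)$. The composite
\[
U_0\longrightarrow S_3\longrightarrow R_1
\]
is nonzero, and it lies in $\rad_A^\infty$ by (F3). Hence $\sC$ is not generalized
standard.

We verify \eqref{MS}. The modules on oriented cycles are $R_n,X_n,Y_n,Z_n$ with
$n\geq1$, and all of them are coherent. They form the cyclic part of the ray tube
obtained from the rank one tube with vertices $R_n$ by one operation (ad~1) with
pivot $R_1$. The right stable part of $\sC$ is connected and has oriented cycles.
Therefore
\[
P=P^{\coh}=P_1,\qquad Q=Q^{\coh}=I_5,\qquad M^{(t)}=R_1,\qquad M^{(r)}=0.
\]
For any choice of the section, $M^{(l)}$ is a direct sum of modules $U_n$ and
$V_n$; one choice is $U_1\oplus V_0\oplus U_0$.

The conditions involving maps from or to $M^{(r)}$ are trivial, and $R_1$ is a
brick. The tops $S_1$ of $P_1$ and $S_2$ of $R_1$ are not composition factors of
$M^{(l)}$, so $\Hom_A(P_1\oplus R_1,M^{(l)})=0$. Composition factors show likewise
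that
\[
\Hom_A(P_1,S_5\oplus R_1)=0,\qquad \Hom_A(S_1\oplus R_1,I_5)=0.
\]
Finally, let $H$ be the quotient algebra of $A$ supported on the vertices $3,4,5$.
The last two families of sequences above are almost split in $\mo H$, and so is
$0\to V_0\to U_0\to S_3\to0$. Thus $S_3$ and the modules $U_n$, $V_n$ form a
preinjective component of $\Gamma_H$. In such a component every nonzero map gives
a path \cite[Section VIII.2]{ASS}, and there is no path from $\Delta^{(l)}$ to
$\tau\Delta^{(l)}$. Hence $\Hom_A(M^{(l)},\tau M^{(l)})=0$. All the conditions
\eqref{MS} hold, and Theorem \ref{thm2} is proved. \qed

\medskip
We close with two comments on the example. The definition of $M^{(l)}$ in
\cite{MS} can also be read as admitting only those left stable components which
meet no oriented cycle of $\sC$. That reading replaces $M^{(l)}$ by a direct
summand, here by $0$, and dually for $M^{(r)}$. So it affects neither the
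counterexample nor the necessity of \eqref{MS}.

The step of \cite{MS} that fails is (c) in its Section 4, which infers that the
coherent cyclic part is generalized standard from the same property of its tubes.
Here the nonzero maps $Y_n\to S_3\to R_1$ lie in $\rad_A^\infty$ and join modules
of the coherent cyclic part. Theorem \ref{thm1} detects them: $S_3$ is the
cokernel of the inclusion $X_n\to Y_n$, and so $\Hom_A(W^{(r)},M^{(t)})\neq0$.

\end{document}
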